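# Quenched tension in permanent random atomic networks: The joint distribution of positional and orientational localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a solid formed by permanent random covalent bonding, particle positions and orbital orientations are localized to a degree that varies across the sample. Shakhnovich and Goldbart described this heterogeneity by a joint distribution but could obtain only its moments, recursively. We determine the distribution itself, within the same mean-field theory and without an Ansatz or a truncation. At any bond density it is the law of a conditional expectation on a random tree. Near the solidification transition we prove that it has an explicit form, built from two branch conductances, a Gaussian quenched tension, and coefficients generated by a linear random recursion. This gives every order-parameter component at leading order, a closed formula for the Edwards-Anderson parameter, and a correction to the leading amplitude of the localization length. The results extend to saturable bonds.

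## I. Introduction and overview

This paper concerns the thermal motion of atoms in a covalently bonded gel, such as silica, just beyond the point at which it becomes solid. We ask how far a given atom moves, how strongly its orbitals are oriented, and how these properties are distributed together.

The model is due to Goldbart and Zippelius [1] and was first treated variationally [1,2]. Shakhnovich and Goldbart [3], hereafter SG, expanded its self-consistent equation about the transition. They recovered the distribution of localization lengths known from vulcanization [4], computed two anisotropic components of the order parameter, and gave an algorithm for the others. They left open the joint distribution and the closed form of its general moment. Their explanation of the orientational exponents was offered as a plausible scenario.

Later work has treated parts of this problem. For point particles joined by Gaussian springs, the localization lengths are known at all densities [5,6], and spatial correlations of positional localization have been studied [7]. Orientational order in networks of semiflexible chains has been treated variationally [8]. In phantom networks of Gaussian or freely jointed strands, the mean orientation of a segment is known to follow the mean extension of its strand [9]. We know of no determination of the joint distribution for the model of SG, whose bonds are rigid and angularly correlated.

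The state we find is as follows. Let $\eta$ be the excess bond density. A typical localized particle hangs from the backbone of the network by a chain of order $1/\eta$ bonds. Its orbitals have exponentially small mean orientation, although their fluctuations are correlated with its position. The backbone carries a frozen Gaussian tension of order $\eta^{1/2}$. This tension orients the orbitals on the backbone and within a few bonds of it.

We borrow three tools: the relation between cavity equations and reconstruction on trees [10], estimators weighted by electrical currents [11], and the splitting of a Markov chain into independent pieces [12]. We take the replica mean-field equation of SG as our starting point. What follows from it is proved.

Section II gives the model, and Sec. III constructs the state at arbitrary density. Section IV states and proves the main result. Section V extracts its physical content, and Sec. VI concludes. Technical estimates are in the Appendices.

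## II. Elements of the model

### A. Particles and bonds

A particle has a position $\mathbf c$ and $A\ge2$ unit orbitals $\mathbf s_a$. In a free particle the orbitals have a law $\rho$ that is invariant under rotations and permutations. We assume

$$\rho=\alpha\rho_{\rm unif}+(1-\alpha)\rho',\qquad 0<\alpha<1, \tag{2.1}$$

where $\rho_{\rm unif}$ makes the orbitals independent and uniform, and $\rho'$ is a probability law. This holds for every bounded angular potential, however stiff.

A bond imposes $\mathbf s'=-\mathbf s$ and $\mathbf c'=\mathbf c+\mathbf s$ on the participating orbitals and particles. The mean number of bonds per particle is $\mu^2=1+\eta$; the parameter $\epsilon$ of SG is $3\eta$. As in SG, an orbital may carry several bonds. We remove this feature in Sec. V D.

Let $C_\ell$ be the mean of the Legendre polynomial $P_\ell(\mathbf s_1\cdot\mathbf s_2)$. For two orbital labels, put $\gamma_\ell=1$ if they coincide and $\gamma_\ell=C_\ell$ otherwise. Averaging over independent uniform labels, define

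$$g=\mathbb E\gamma_1=\frac{1+(A-1)C_1}{A},\qquad g_2=\mathbb E\gamma_1^2=\frac{1+(A-1)C_1^2}{A},\qquad b^2=3\sigma^2=\frac{1-g}{1+g}. \tag{2.2}$$

We have $0\le g<1$, because $g$ is the mean of $|\sum_a\mathbf s_a|^2/A^2$.

In place of the $Y_{\ell m}(\mathbf s)$ we use the functions $(\boldsymbol\nu\cdot\mathbf s)^\ell$, where $\boldsymbol\nu\in\mathbb C^3$ and $\boldsymbol\nu\cdot\boldsymbol\nu=0$. They span the same space and satisfy

$$\mathbb E[(\boldsymbol\nu\cdot\mathbf s_{a'})^\ell\mid\mathbf s_a]=\gamma_\ell\,(\boldsymbol\nu\cdot\mathbf s_a)^\ell .$$

### B. Order parameter and self-consistent equation

With $\langle\cdot\rangle$ the thermal average and $[\cdot]$ the average over particles, orbitals and disorder, the order parameter is

$$\Omega=\Big[\prod_\lambda\big\langle e^{-\mathrm i\mathbf k^\lambda\cdot\mathbf c}(\boldsymbol\nu_\lambda\cdot\mathbf s)^{\ell_\lambda}\big\rangle\Big],\qquad\sum_\lambda\mathbf k^\lambda=0 . \tag{2.3}$$

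The joint distribution of SG is the law of a single factor, regarded as a function of $(\mathbf k,\ell,\boldsymbol\nu)$.

Put $\chi_a=(\mathbf c+\mathbf s_a/2,\mathbf s_a)$ and $\bar\chi_a=(\mathbf c+\mathbf s_a/2,-\mathbf s_a)$. In real space the equation of SG reads

$$\Omega(\chi^0,\dots,\chi^n)\propto\Big\langle\frac1A\sum_a\prod_{\lambda=0}^n\delta(\chi^\lambda-\chi_a^\lambda)\,\exp\Big\{\frac{4\pi V\mu^2}{A}\sum_{a'}\Omega(\bar\chi_{a'}^0,\dots,\bar\chi_{a'}^n)\Big\}\Big\rangle_0 . \tag{2.4}$$

Here $\langle\cdot\rangle_0$ averages over $n+1$ replicas of one free particle, $n\to0$, and $V\to\infty$. Replica 0 describes the preparation.

## III. The solid state at arbitrary bond density

### A. Reduction to a tree

Write

$$\Omega=(4\pi V)^{-1}\,\mathbb E\Big[\prod_{\lambda=1}^n\psi(\chi^\lambda)\,\Big|\,\chi^0\Big], \tag{3.1}$$

where $\psi$ is a random probability distribution. Insert this in Eq. (2.4) and expand the exponential. The term of order $J$ has weight $\mu^{2J}/J!$ and contains $J$ independent distributions $\psi_i$ on uniformly chosen orbitals $a_i$. Replicas $1,\dots,n$ factorize, and the $n$th power of their normalization tends to one.

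Thus the form (3.1) is reproduced, with

$$\psi(\chi)\propto\int d\mathbf c\,d\rho\;\delta(\chi-\chi_a)\prod_{i=1}^J\psi_i(\bar\chi_{a_i}),\qquad J\sim{\rm Poisson}(\mu^2). \tag{3.2}$$

Each $\psi_i$ is drawn conditionally on $\bar\chi^0_{a_i}$. The one-replica sector vanishes by translational and rotational invariance.

Equation (3.2) is Bayes' rule on the following tree. Each particle has a Poisson$(\mu^2)$ number of children, and each bond has an independent uniform orbital label at each end. The root has position $\mathbf c$, orbitals drawn from $\rho$, and an observed orbital $\mathbf s$ with a uniform label. Each child is placed according to its bond, and its other orbitals are drawn from $\rho$ conditionally on the bonded one. Products of singular $\psi_i$ are understood as conditioning.

The *skeleton* consists of the particles with infinitely many descendants. The root belongs to it with probability $q$, where $1-q=e^{-\mu^2q}$ and $q=2\eta+O(\eta^2)$. Henceforth $\mathbb E$ is conditioned on this event.

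The skeleton is a Galton-Watson tree whose offspring law is Poisson$(\mu^2q)$ conditioned to be positive. Its labels are independent of its shape. A skeleton particle is a *junction*, meaning that it has at least two skeleton children, with probability

$$\beta=1-\mu^2(1-q)=\eta+O(\eta^2).$$

We start the iteration with a fraction $q$ of the bonds pinned and the rest free. After $D+1$ steps, the thermal state of the root is its conditional law given $\mathcal F_D$. This $\sigma$-field records the labelled tree and the positions of all skeleton particles of depth at least $D$, up to a common translation.

### B. Convergence of the iteration

Give each skeleton bond unit resistance. Let $R$ be the resistance from the root to infinity, and let $w_e$ and $w_v$ be the unit current through a bond $e$ and a particle $v$. Let $\mathbf u_e$ be the bond vector, pointing away from the root, and $|e|$ the depth of its far end. Define the *anchor*

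$$\mathbf c^*=\mathbf c+\sum_ew_e\mathbf u_e=\lim_{D\to\infty}\sum_{|v|=D}w_v\mathbf c_v . \tag{3.3}$$

Appendix B shows that this converges in $L^2$ for every $\mu^2>1$, with $\mathbb E|\mathbf c^*-\mathbf c|^2\le C/\beta$. Constants $C$ and $c$ never depend on $\eta$.

The anchor is fixed relative to the pinned particles, whatever the value of $D$. By the backward martingale theorem, the conditional law of $(\mathbf c-\mathbf c^*,\mathbf s)$ given $\mathcal F_D$ converges to its law given $\mathcal F=\bigcap_D\mathcal F_D$.

The iteration therefore converges at every density. Exactly a fraction $q$ of the particles is localized, each with finite $\xi^2=\frac13\langle|\mathbf c-\langle\mathbf c\rangle|^2\rangle$. Their joint distribution is the law of

$$U_\ell(\mathbf k)=\mathbb E\big[e^{-\mathrm i\mathbf k\cdot(\mathbf c-\mathbf c^*)}(\boldsymbol\nu\cdot\mathbf s)^\ell\,\big|\,\mathcal F\big]. \tag{3.4}$$

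## IV. Solution near the transition

### A. General strategy

Using Eq. (2.1), mark each particle *loose*, independently with probability $\alpha$. The orbitals of a loose particle follow $\rho_{\rm unif}$, and those of the others follow $\rho'$. Both laws have uniform one-orbital marginals, so the marks do not change the model. They are not part of $\mathcal F$.

A *hinge* is a loose non-root particle with one skeleton child, whose two skeleton bonds use different orbitals. Hinges cut the skeleton into *blocks*. Given the tree and the marks, the configurations of different blocks are independent and rotation invariant. A block consisting of one bond between two hinges is a uniform unit vector; we call it a *free bond*. The block containing $\mathbf s$ is the *root block*, and $B$ is its number of bonds.

We shall reveal more than $\mathcal F$, so that only a small region around the root and sums of independent blocks remain random. The resulting average will turn out to depend, at leading order, on $\mathcal F$ alone.

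Let $d$ be the distance from the root to the first junction. Then $\mathbb P(d=j)=\beta(1-\beta)^j$, and $d=0$ means that the root is on the backbone. We treat two cases.

- **Case I.** There is no further conditioning. The whole skeleton forms one *arm*.
- **Case II.** We condition on $d=j$, with $j$ fixed. With probability $1-O(\eta)$, exactly two arms leave the junction.

Let arm $i$ have resistance $R_i$ and anchor $\mathbf c_i^*$. Put

$$\xi_*^{-2}=\sum_i\frac1{\sigma^2R_i},\qquad w_i=\frac{\xi_*^2}{\sigma^2R_i},\qquad\mathbf f_i=\frac{\mathbf c_i^*-\mathbf c^*}{\sigma^2R_i}. \tag{4.1}$$

In Case I, $\mathbf f_1=0$. In Case II,

$$\mathbf f_1=-\mathbf f_2\equiv\mathbf f=\frac{\mathbf c_1^*-\mathbf c_2^*}{\sigma^2(R_1+R_2)}$$

is the quenched tension.

### B. Local coefficients

Follow each arm along the ray that takes the first child at every later junction. Let $\mathbf y_i$ be the displacement from the root along this ray. Define homogeneous polynomials $\Phi_\ell$ by

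$$\mathbb E\Big[\Big(\sum_i\zeta_i\,\boldsymbol\nu\cdot\mathbf y_i\Big)^\ell\,\Big|\,\mathbf s,\text{tree}\Big]=\Phi_\ell(\zeta)\,(\boldsymbol\nu\cdot\mathbf s)^\ell, \tag{4.2}$$

in the limit of long rays.

The limit exists. An independent isotropic vector $\mathbf V$ has $\mathbb E(\boldsymbol\nu\cdot\mathbf V)^j=0$ for $j\ge1$. Given the marks, therefore, only the root block contributes. It contributes coefficients bounded by $CB^\ell$, and $\Phi_\ell$ is their average over the marks.

For a single ray with first bond $\mathbf u$ and displacement $\mathbf y$, write $\mathbb E[(\boldsymbol\nu\cdot\mathbf y)^\ell\mid\mathbf u,\text{tree}]=h_\ell(\boldsymbol\nu\cdot\mathbf u)^\ell$. Separating the first bond and using the binomial theorem gives

$$h_\ell=\sum_{j=0}^\ell\binom\ell j(-1)^j\gamma_j\,h_j',\qquad h_0=1. \tag{4.3}$$

The $\gamma_j$ refer to the two labels at the next particle. The sequence $h'$ belongs to the rest of the ray; it is independent of those labels and has the law of $h$. In Case I,

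$$\Phi_\ell(\zeta)=\gamma_\ell h_\ell\,\zeta^\ell, \tag{4.4}$$

where $\gamma_\ell$ refers to the observed orbital and the first bond.

At a junction, let $a_1,a_2$ be the labels of the arms, and let $a_0$ be the label facing the root (the observed label if $d=0$). Define single-particle constants by

$$\mathbb E[(\boldsymbol\nu\cdot\mathbf s_{a_1})^j(\boldsymbol\nu\cdot\mathbf s_{a_2})^{j'}\mid\mathbf s_{a_0}]=T_{jj'}(\boldsymbol\nu\cdot\mathbf s_{a_0})^{j+j'}.$$

The same binomial expansion gives, in Case II,

$$\begin{aligned}\Phi_\ell^{(0)}&=\sum_j\binom\ell jT_{j,\ell-j}\,h_j^{(1)}h_{\ell-j}^{(2)}\,\zeta_1^j\zeta_2^{\ell-j},\\ \Phi_\ell^{(d)}&=\gamma_\ell\sum_j\binom\ell j(-1)^j(\zeta_1+\zeta_2)^{\ell-j}\,\Phi_j^{(d-1)}.\end{aligned} \tag{4.5}$$

### C. The joint distribution

Let $\theta$ be the conductance to infinity of the Yule tree, whose branches split in two at unit rate per unit length. With $E$ a unit exponential variable and independent copies $\theta',\theta''$,

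$$1/\theta\overset{\rm law}=E+1/(\theta'+\theta''). \tag{4.6}$$

**Theorem.** *Let $\eta\to0$ in Case I or Case II, with $\ell$, $\boldsymbol\nu$ and $\mathbf k/\sqrt\eta$ fixed.*

*(a) In probability, $\xi/\xi_*\to1$, $\sqrt\eta\,(\langle\mathbf c\rangle-\mathbf c^*)\to0$, and*

$$U_\ell(\mathbf k)=\frac{e^{-k^2\xi_*^2/2}}{(2\ell+1)!!}\;\Phi_\ell\big(\{\boldsymbol\nu\cdot(\mathbf f_i+\mathrm iw_i\mathbf k)\}\big)+o(\eta^{\ell/2}). \tag{4.7}$$

*(b) Jointly in law, $\eta R_i\to1/\theta_i$ and, in Case II,*

$$\frac{\mathbf f}{\sqrt\eta}\to\frac{\sqrt\Theta}{\sigma}\,\mathbf Z,\qquad\Theta=\frac{\theta_1\theta_2}{\theta_1+\theta_2}. \tag{4.8}$$

*Here $\mathbf Z$ is a standard Gaussian vector. In the limit, the $\theta_i$, $\mathbf Z$ and the family $\{\Phi_\ell\}$ are independent.*

*(c) The quantities $\eta^{-\ell/2}U_\ell(\mathbf k)$ are bounded in every $L^r$, $r<\infty$. Hence all their joint moments converge.*

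### D. Proof

*Step 1: Extra information.* Fix $t\ge1$ and an integer $N$, with $N>j$ in Case II, and put $L=\lfloor t/\eta\rfloor$. The *core* is the part of the skeleton that precedes, on each ray, the first hinge deeper than $N$. The *environment* consists of:

- the labelled tree;
- the marks deeper than $N$;
- the configurations of those blocks outside the core that contain a junction or a bond deeper than $L$.

Let $\mathcal G$ be generated by $\mathcal F_L$ and the environment. Given the environment, $\mathcal G$ records only the vectors $\mathbf x_v=\mathbf c_v-\mathbf c$ with $|v|=L$, up to a common translation.

Appendix D shows that the average (3.4), taken given $\mathcal G$ instead of $\mathcal F$, is $O(\eta^{\ell/2})$ in every $L^r$, uniformly in $t$ and $N$. Jensen's inequality then gives (c).

*Step 2: Gaussian arms.* A particle has two skeleton children with probability $\eta+O(\eta^2)$, and more with probability $O(\eta^2)$. Each arm, cut at depth $L$ and rescaled by $\eta$, therefore converges to a Yule tree cut at $t$. The size of the core is tight, and with probability tending to one it has one exit per arm.

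Write $\mathbf x_v=\mathbf y_i+\mathbf x_v'$ for $v$ in arm $i$, where $\mathbf y_i$ now crosses only the core. Given the environment, $x'$ is independent of the core. By Appendix C, its density $P$ satisfies

$$\eta^{-p/2}\,\|\nabla^p(P-P_0)\|_1\to0\quad\text{in probability, for every }p\ge0. \tag{4.9}$$

Here $P_0$ is the centered Gaussian density in which the arms are independent. Within an arm, the covariance of $\mathbf x_v'$ and $\mathbf x_{v'}'$ per component is $\sigma^2$ times the number of bonds that their rays share in that arm.

Let $R_{i,L}$ be the resistance of arm $i$ to depth $L$, and put $v_i=\sigma^2R_{i,L}$. Let $\mathbf X_i$ be the average of its $\mathbf x_v$, weighted by the unit current to depth $L$. Under $P_0$, the covariance of $\mathbf X_i$ with any $\mathbf x_v$ of that arm is $\sigma^2$ times the voltage drop, which is $v_i$. Thus $\mathbf X_i$ has variance $v_i$ and is independent of all differences within the arm.

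*Step 3: Averaging over the core.* The density of $x$, weighted by the observable, is

$$M_\ell(x)=\mathbb E_{\rm core}\big[(\boldsymbol\nu\cdot\mathbf s)^\ell P(x-y)\big].$$

Expand in $y$, and let $\nabla_i$ translate all of arm $i$. By Eq. (A1), the terms of order below $\ell$ vanish exactly, and

$$M_\ell=\frac{\Phi_\ell^N(\{-\boldsymbol\nu\cdot\nabla_i\})\,P}{(2\ell+1)!!}+O(\eta^{(\ell+1)/2})\quad\text{in }L^1.$$

Here $\Phi^N_\ell$ is the coefficient (4.2) conditioned also on the marks deeper than $N$. The constant in the remainder is tight.

By Eq. (4.9) we may replace $P$ by $P_0$. Since $\boldsymbol\nu\cdot\boldsymbol\nu=0$, each operator $-\boldsymbol\nu\cdot\nabla_i$ then acts as multiplication by $\boldsymbol\nu\cdot\mathbf X_i/v_i$. Hence

$$M_\ell=\frac{\Phi_\ell^N(\{\boldsymbol\nu\cdot\mathbf X_i/v_i\})}{(2\ell+1)!!}\,P_0+o(\eta^{\ell/2})\quad\text{in }L^1. \tag{4.10}$$

Put $1/\bar v=\sum_i1/v_i$ and $\mathbf X=\bar v\sum_i\mathbf X_i/v_i$. Under $P_0$, $\mathbf X$ has variance $\bar v$ and is independent of all the observed differences. Moreover

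$$\frac{\mathbf X_i}{v_i}=\frac{\mathbf X_i-\mathbf X}{v_i}+\frac{\bar v}{v_i}\,\frac{\mathbf X}{\bar v},$$

and the first term is observed. For any polynomial $F$, completing the square gives

$$\mathbb E\big[e^{\mathrm i\mathbf k\cdot\mathbf X}F(\boldsymbol\nu\cdot\mathbf X/\bar v)\big]=e^{-k^2\bar v/2}F(\mathrm i\boldsymbol\nu\cdot\mathbf k).$$

Multiply Eq. (4.10) by $e^{\mathrm i\mathbf k\cdot\mathbf X}$, integrate over $\mathbf X$, and divide by the corresponding integral of $M_0$. This yields Eq. (4.7) conditionally on $\mathcal G$, with resistances and anchors cut at $L$ and with $\Phi^N_\ell$ in place of $\Phi_\ell$.

*Step 4: Removing the cutoffs.* By Eqs. (B1) and (B3), the rescaled errors in the resistances and anchors vanish in probability when $\eta\to0$ and then $t\to\infty$.

Both $\Phi_\ell^N$ and $\Phi_\ell$ are conditional averages of the root-block coefficients. When $B<N$, those coefficients do not involve marks deeper than $N$. The mean difference is therefore at most $C\,\mathbb E[B^\ell;B\ge N]$, which vanishes as $N\to\infty$ by Eq. (D1).

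In these limits the rescaled $\mathcal G$-average approaches, in probability, the $\mathcal F$-measurable expression in Eq. (4.7). It is uniformly integrable by Step 1. Conditioning it on $\mathcal F$ preserves the limit, which proves Eq. (4.7).

Along a single ray the displacement is a sum of independent centered pieces whose lengths have geometric tails. By convexity, $\mathbb E|\mathbf X|^4\le CL^2$. The case $\ell=0$ of Eq. (4.10) thus also gives convergence of the conditional mean and variance of $\mathbf X$. Together with Eq. (B3), this completes (a).

Finally, Step 2 identifies the limits of the resistances. It also shows that $\mathbf X_1-\mathbf X_2$ is asymptotically Gaussian with variance $v_1+v_2$, conditionally on the labels. The $\Phi_\ell$ depend only on labels, which are independent of the shape. This proves (b). ∎

### E. Independence of the initial condition

Consider any translation- and rotation-invariant solution of the form (3.1) whose localized fraction is $q$ and whose mean $\xi^2$ is finite. Suppose that $\psi$ is the conditional law of $\chi^0$ given $\psi$, as symmetry among all $n+1$ replicas expresses. Inserting this solution at depth $D$ amounts to observing the skeleton bonds there through independent noise.

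Noise only removes information, so Steps 1–3 are unaffected. Step 4 requires only that the anchors be recoverable. By isotropy, the position error on a bond $e$ has conditional mean proportional to $\mathbf u_e$. The current-weighted error over level $D$ therefore has mean square at most a constant times

$$\mathbb E\sum_{|e|=D}w_e^2+\mathbb E\Big|\sum_{|e|=D}w_e\mathbf u_e\Big|^2 .$$

This vanishes as $D\to\infty$ by Appendix B. Every such solution thus has the limit laws of the Theorem.

## V. Physical information encoded in the distribution

### A. Isotropic sector

For a typical localized particle,

$$\xi^{-2}\simeq3\eta\,\theta/b^2. \tag{5.1}$$

Equation (4.6) gives $(\theta^2\pi)'=\pi-\pi*\pi$ for the density $\pi$ of $\theta$. This is the equation of Ref. [4], whose variable is $2\theta$; its electrical counterpart is the near-critical Bethe-lattice problem [13].

SG obtained Eq. (5.1) with $b=1$. The difference comes from the feedback of the anisotropic sector, which they omitted. Their equation for angular momentum one in a single replica induces a component of relative size $kg/(1+g)$. Fed back, this changes the isotropic term $-k^2/6$ into

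$$-\frac{k^2}6+\frac{g}{1+g}\,\frac{k^2}3=-\frac{b^2k^2}6 .$$

The correction is of leading order, and it vanishes only if $g=0$.

### B. Angle-position correlations

Put $\tilde\ell=\sum_\lambda\ell_\lambda$. For wave vectors of order $\sqrt\eta$, Case I gives the solid part of every order-parameter component:

$$\Omega=2\eta\,\mathbb E\prod_\lambda\Big\{e^{-\sigma^2|\mathbf k^\lambda|^2/2\eta\theta}\;\frac{\gamma_{\ell_\lambda}h_{\ell_\lambda}\,(\mathrm i\boldsymbol\nu_\lambda\cdot\mathbf k^\lambda)^{\ell_\lambda}}{(2\ell_\lambda+1)!!}\Big\}+o(\eta^{1+\tilde\ell/2}). \tag{5.2}$$

The correlation amplitudes $\gamma_\ell h_\ell$ are asymptotically independent of the localization length.

The lowest coefficient obeys $h_1=1-\gamma_1h_1'$. Two successive passages with $\gamma_1=1$ cancel. Hence $h_1=1-C_1h_1'$ with probability $A/(A+1)$, and $h_1=C_1h_1'$ otherwise. For $0<|C_1|<1/2$, which includes nearly tetrahedral particles, its law is supported on a Cantor set of dimension $\ln2/\ln(1/|C_1|)$. Its first two moments are

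$$\mathbb Eh_1=\frac1{1+g},\qquad\mathbb Eh_1^2=\frac{b^2}{1-g_2}. \tag{5.3}$$

### C. Angular localization

At $\mathbf k=0$, Case I vanishes at order $\eta^{\ell/2}$ for every $\ell\ge1$. In Case II we have $\zeta_1+\zeta_2=0$, and Eq. (4.5) gives

$$\big\langle(\boldsymbol\nu\cdot\mathbf s)^\ell\big\rangle\simeq\kappa_\ell^{(1)}\cdots\kappa_\ell^{(d)}\,K_\ell\,\frac{(\boldsymbol\nu\cdot\mathbf f)^\ell}{(2\ell+1)!!},\qquad K_\ell=\Phi_\ell^{(0)}(1,-1). \tag{5.4}$$

The $\kappa_\ell^{(i)}$ are independent copies of $\kappa_\ell=(-1)^\ell\gamma_\ell$. A single vector $\mathbf f$ determines the axis of every multipole. The conductances that set its variance also set the localization length, $\xi^{-2}\simeq\eta(\theta_1+\theta_2)/\sigma^2$.

Each fixed $d$ accounts for a fraction $2\eta^2$ of all particles, to leading order. Equation (D3), with Hölder's inequality, allows us to sum over $d$. For $\tilde\ell>0$ and all $\mathbf k^\lambda=0$,

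$$\Omega=2\eta^2\Big(\frac\eta{\sigma^2}\Big)^{\tilde\ell/2}\mathbb E\,\Theta^{\tilde\ell/2}\;\frac{\mathbb E\prod_\lambda K_{\ell_\lambda}}{1-\mathbb E\prod_\lambda\kappa_{\ell_\lambda}}\;\mathbb E\prod_\lambda\frac{(\boldsymbol\nu_\lambda\cdot\mathbf Z)^{\ell_\lambda}}{(2\ell_\lambda+1)!!}+o(\eta^{2+\tilde\ell/2}). \tag{5.5}$$

This establishes the exponents of SG and their conjecture that a fraction of order $\eta$ of the localized orbitals is responsible. It also identifies that fraction as the whole backbone and its immediate neighborhood. The branch points of the backbone do not contribute at leading order.

The Edwards-Anderson parameter requires $\mathbb E\Theta$. Identities of the following kind also arise in the theory of the shear modulus [14]. Integration by parts over $E$ in Eq. (4.6) gives

$$\mathbb E\,\theta^2G'(\theta)=\mathbb E\,G(\theta'+\theta'')-\mathbb E\,G(\theta).$$

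Choose $G(x)=\mathbb E[x/(x+\theta_2)]$. By exchangeability the right side is $\frac23-\frac12$. The left side is $\mathbb E[\theta_1^2\theta_2/(\theta_1+\theta_2)^2]$, which equals $\frac12\mathbb E\Theta$ by symmetry. Hence $\mathbb E\Theta=\frac13$.

The coefficient $K_1$ is the difference of two independent copies of $\gamma_1h_1$, each distributed as $1-h_1$. Equation (5.3) gives

$$\mathbb EK_1^2=\frac{2(g_2-g^2)}{(1+g)^2(1-g_2)} .$$

Inserting this in Eq. (5.5), we find

$$\big[\langle\mathbf s\rangle\cdot\langle\mathbf s\rangle\big]=\frac43\,\frac{g_2-g^2}{(1-g^2)(1-g_2)^2}\;\eta^3+o(\eta^3). \tag{5.6}$$

No numerical input remains. In the tetrahedral limit, $A=4$ and $C_1\to-1/3$, the coefficient is $1$.

### D. Saturable bonds

Now let $A\ge3$, and let each orbital carry one bond with probability $p_b$ and none otherwise. Put $\eta=(A-1)p_b-1$. The Poisson offspring law becomes binomial, with $A$ trials at the root and $A-1$ elsewhere. Expanding the survival equation gives

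$$q\simeq\frac{2A\eta}{A-2},\qquad\mathbb P(d=0)\simeq\frac{A-1}{A-2}\,\eta .$$

The junction probability away from the root is still $\eta+O(\eta^2)$.

Different bonds of a particle now have different labels. Along a path, therefore, $\gamma_\ell=C_\ell$, and $g$ is replaced by $C_1$ (by $|C_1|$ in the bounds). The proofs use the offspring law only through the Yule limit and the bound $(C\eta)^{J-1}$ on the probability of $J$ skeleton children. Both still hold, and so does the Theorem.

The $h_\ell$ are now deterministic, with $h_1=1/(1+C_1)$. The coefficient $K_1$ vanishes unless $d=0$ and the observed orbital is one of the two backbone orbitals. Given $d=0$ this has probability $2/A$, and then $|K_1|=(1-C_1)h_1$. Thus

$$b^2=\frac{1-C_1}{1+C_1},\qquad\big[\langle\mathbf s\rangle\cdot\langle\mathbf s\rangle\big]=\frac43\,\frac{(A-1)\,b^2}{(A-2)^2}\;\eta^3+o(\eta^3). \tag{5.7}$$

Saturation therefore matters even at the transition. At equal $\eta$, it doubles both $\xi^2$ and the Edwards-Anderson parameter in the tetrahedral limit.

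## VI. Concluding remarks

Equations (4.3)–(4.8) give the joint distribution of positional localization, orientational localization and their thermal correlations near the transition. The conductances and the rescaled tension are universal. The chemistry of the particle enters through $b^2$ and the local coefficients $\Phi_\ell$.

Three limitations remain. We have not derived the mean-field equation from a finite-dimensional system, where critical fluctuations will alter the exponents. Away from the transition, the distribution is characterized by Eq. (3.4) but is not explicit. Perfectly rigid particles violate Eq. (2.1), so tetrahedral values are limits taken after $\eta\to0$.

## Appendix A: Rotational averages

Let $(\mathbf s,\mathbf y_1,\mathbf y_2,\dots)$ have a rotation-invariant law with finite moments. The left side of Eq. (4.2) is a homogeneous polynomial in $\boldsymbol\nu$, invariant under rotations about $\mathbf s$. It depends only on $\boldsymbol\nu\cdot\mathbf s$ and $\boldsymbol\nu\cdot\boldsymbol\nu=0$, which justifies that definition. We claim that

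$$\frac1{p!}\,\mathbb E\Big[(\boldsymbol\nu\cdot\mathbf s)^\ell\Big(\sum_i\mathbf a_i\cdot\mathbf y_i\Big)^p\Big]=\begin{cases}0,&p<\ell,\\[2pt] \Phi_\ell(\{\boldsymbol\nu\cdot\mathbf a_i\})/(2\ell+1)!!,&p=\ell.\end{cases} \tag{A1}$$

The left side is an invariant polynomial in $\boldsymbol\nu$ and the $\mathbf a_i$, hence a polynomial in their scalar and triple products. Every nonzero such product containing $\boldsymbol\nu$ contains it once and contains at least one $\mathbf a_i$. The average therefore vanishes for $p<\ell$. For $p=\ell$ it depends only on the $\boldsymbol\nu\cdot\mathbf a_i$.

To identify it, take $\mathbf a_i=\zeta_i\boldsymbol\nu'$ with $\boldsymbol\nu'$ null, and use

$$\mathbb E\big[(\boldsymbol\nu\cdot\mathbf s)^\ell(\boldsymbol\nu'\cdot\mathbf s)^\ell\big]=\frac{\ell!\,(\boldsymbol\nu\cdot\boldsymbol\nu')^\ell}{(2\ell+1)!!}.$$

## Appendix B: Currents and anchors

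We use Thomson's principle: resistance is the least value of $\sum_ew_e^2$ over unit flows [15]. Splitting the flow equally at every junction gives $\mathbb ER\le\sum_{k\ge1}(1-\beta/2)^k\le2/\beta$.

Let $w^L$ be the unit current to depth $L$, and $R_L$ the corresponding resistance. The energy per generation of a nonnegative flow is nonincreasing, so $\sum_{|v|=L}(w_v^L)^2\le R_L/L$. Extend $w^L$ by the unit currents of the independent subtrees below depth $L$. This gives

$$\mathbb E(R-R_L)\le(\mathbb ER)^2/L\le4/(\beta^2L). \tag{B1}$$

The same argument applies to the Yule tree. Also $\sum_ew_ew_e^L=R_L$, so $\sum_e(w_e-w_e^L)^2=R-R_L$.

If the path joining two bonds passes through $k$ particles, averaging over labels gives $|\mathbb E[\mathbf u_e\cdot\mathbf u_{e'}\mid\text{shape}]|=g^k$. Let $v$ be the last common ancestor of their upper ends, which lie $i$ and $j$ generations below $v$. Then $k\ge(i+j)/2$, and the currents in each generation below $v$ sum to $w_v$. Consequently

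$$\mathbb E\Big[\Big|\sum_{|e|>L}w_e\mathbf u_e\Big|^2\,\Big|\,\text{shape}\Big]\le C\sum_vw_v^2\,g^{(L-|v|)_+}. \tag{B2}$$

The bound also holds for any subset of these bonds. Since $\sum_vw_v^2=1+R$, dominated convergence proves the claims of Sec. III B.

The right side of Eq. (B2) is at most $C(1+R-R_L)$. For $L=\lfloor t/\eta\rfloor$, with probability tending to one, the junctions above depth $L$ are binary and more than $\eta^{-1/2}$ apart. On this event the matrix $g^k$, restricted to $|e|\le L$, has bounded row sums. The sum $\sum_{|e|\le L}(w_e-w_e^L)\mathbf u_e$ then has mean square at most $C(R-R_L)$. Hence the cut anchor $\mathbf c_L^*=\sum_{|v|=L}w_v^L\mathbf c_v$ satisfies, on this event,

$$\mathbb E\big[|\mathbf c^*-\mathbf c_L^*|^2\mid\text{shape}\big]\le C(1+R-R_L). \tag{B3}$$

These estimates apply to each arm separately.

## Appendix C: Sums of blocks

Let $p_m$ be the density of a sum of $m$ free bonds, and $G_m$ the Gaussian density of the same variance. For every $K$ and $p$, the Edgeworth expansion [16] holds in the form

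$$\sup_{\mathbf x}\Big|\nabla^p\Big\{p_m-G_m\Big(1+\sum_{i=1}^Km^{-i}Q_i(\mathbf x/\sqrt m)\Big)\Big\}\Big|=O\big(m^{-K-1-(3+p)/2}\big), \tag{C1}$$

with polynomials $Q_i$. To see this, invert the characteristic function $(\sin k/k)^m$ and expand its logarithm for $k\le m^{-2/5}$. The rest of the Fourier integral is smaller than any power of $m$.

We need two consequences. First, $p_m$ is supported in $|\mathbf x|\le m$, so

$$m^{p/2}\|\nabla^p(p_m-G_m)\|_1\to0.$$

Second, fix $H$, and let $|\mathbf x|^2\le Hm\ln m$ and $|\mathbf y|\le m^{1/4}$. Choosing $K$ large gives, for large $m$,

$$\Big|\ln\frac{p_m(\mathbf x-\mathbf y)}{p_m(\mathbf x)}\Big|\le m^{-1/5},\qquad\frac{|\nabla^pp_m(\mathbf x-\mathbf y)|}{p_m(\mathbf x)}\le Cm^{-p/2}\Big(1+\frac{|\mathbf x|}{\sqrt m}\Big)^p. \tag{C2}$$

Now consider an unbranched chain of length $l\to\infty$. Its interior blocks are independent and identically distributed, and their lengths have geometric tails. Given the labels and marks, their displacements are independent and isotropic.

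By the law of large numbers, their total conditional mean square divided by $l$ tends to its unconditional limit, $1+2\sum_{k\ge1}(-g)^k=b^2$. Lindeberg's condition holds, since the longest block has length $O(\ln l)$ with probability tending to one. A positive fraction of the blocks are free bonds.

After rescaling, the chain displacement is therefore the sum of two independent terms. One converges weakly to a Gaussian. The other has a density that converges to a Gaussian in $L^1$, with all derivatives. The convolution converges in the latter, stronger sense.

In Sec. IV D, each $\mathbf x_v'$ is a sum of such chain displacements and a tight, known shift. It includes a final chain belonging to $v$ alone. The joint density is thus the product of the final-chain densities, convolved with a weakly convergent law. Applying this along a coupling in which the rescaled shape converges proves Eq. (4.9).

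## Appendix D: A uniform bound

### 1. Size of the root block

Let $X$ be the number of exits of a block. A particle with one skeleton child is a hinge with probability $\lambda_0=\alpha(1-1/A)$. The probability $P_J$ of $J\ge2$ skeleton children is at most $(C\eta)^{J-1}$.

For the part of a block that begins with a given bond, $\Xi=\mathbb E[z^B\omega^{X-1}]$ is the least positive solution of

$$\Xi=z\Big\{(1-\beta)\big[\lambda_0+(1-\lambda_0)\Xi\big]+\sum_{J\ge2}P_J\,\omega^{J-1}\Xi^J\Big\}.$$

Take $z>1$ close to one and $\omega=c/\eta$ with $c$ small. At $\Xi=2$ the right side is at most $2$, so $\Xi\le2$. Summing over the children of the root, or of the first junction, gives for the root block

$$\mathbb Ez^B\le C,\qquad\mathbb E[z^B;X\ge2]\le C\eta,\qquad\mathbb E[z^B\mid d=j]\le C_j. \tag{D1}$$

### 2. The bound

Let $\ell\ge1$. We construct a $\sigma$-field $\mathcal G^*\supset\mathcal G$ that includes all marks. The average $U^*$ in Eq. (3.4), taken given $\mathcal G^*$, will satisfy

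$$\mathbb E\big[|U^*|^r\mid\text{shape, labels and marks of the root block}\big]\le CB^C\eta^{\ell r/2}. \tag{D2}$$

*Large root block.* If $B>\eta^{-1/20}$, reveal everything. The bound follows from $|U^*|\le C$. Assume from now on that $B\le\eta^{-1/20}$.

*One exit.* Reveal every other block. Up to a known phase, $U^*=\mathbb E[e^{\mathrm i\mathbf k\cdot\mathbf y}(\boldsymbol\nu\cdot\mathbf s)^\ell]$ with $|\mathbf y|\le B$. By Eq. (A1), $|U^*|\le C(kB)^\ell$. In particular, $U^*=0$ at $\mathbf k=0$.

*Several exits.* Let $Y$ be the number of skeleton particles at depth $\lfloor1/\eta\rfloor$. The $p$th moment of the population grows by at most a factor $1+C_p\eta$ per generation. Hence the conditional mean of $Y^p$ is at most $C_pB^p$.

There are fewer than $Y$ junctions above that depth. Some window of at least $c/(\eta Y)$ generations, strictly between depths $1/(2\eta)$ and $\lfloor1/\eta\rfloor$, therefore contains no junction. At most $Y$ chains cross it.

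Suppose that $Y\le\eta^{-1/20}$ and that each chain has at least $m=\lceil c'/(\eta Y)\rceil$ free bonds in the window. By the moment bound and Chernoff's inequality, this fails with probability at most $CB^C\eta^p$, for any prescribed $p$. If it fails, reveal everything.

Otherwise select $m$ free bonds in each chain. Reveal all blocks except these and the root block. Reveal also the positions, relative to the root, of the particles beyond the window. The phase in Eq. (3.4) is then known. The remaining data are $\mathbf x_i=\mathbf y_i+\mathbf S_i$, where $\mathbf y_i$ crosses the root block toward chain $i$, and the $\mathbf S_i$ are independent with density $p_m$. Thus

$$|U^*|=\frac{\big|\mathbb E_{\rm block}[(\boldsymbol\nu\cdot\mathbf s)^\ell\Lambda]\big|}{\mathbb E_{\rm block}\Lambda},\qquad\Lambda=\prod_i\frac{p_m(\mathbf x_i-\mathbf y_i)}{p_m(\mathbf x_i)}.$$

We have $B\le m^{1/4}$ and $Ym^{-1/5}\to0$. If all $|\mathbf x_i|^2\le Hm\ln m$, Eq. (C2) gives $\frac12\le\Lambda\le2$. Expand $\Lambda$ in the $\mathbf y_i$. Equation (A1) removes the terms of order below $\ell$, and Eq. (C2) bounds the remainder:

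$$|U^*|\le C\Big\{\frac B{\sqrt m}\sum_i\Big(1+\frac{|\mathbf x_i|}{\sqrt m}\Big)\Big\}^\ell .$$

By Hoeffding's inequality, the excluded values of $\mathbf x_i$ have probability below any prescribed power of $\eta$ when $H$ is large. The variables $\mathbf x_i/\sqrt m$ have bounded moments, and $m^{-1}\le C\eta Y$. Averaging proves Eq. (D2).

Equations (D1) and (D2) give the $L^r$ bound used in Step 1. In Case II, either the root block determines $d$ or it has one exit, so the extra conditioning is harmless.

At $\mathbf k=0$, the one-exit case contributes nothing. A root block with several exits has $B>d$. Jensen's inequality therefore gives, for $r\ge1$ and each $J$,

$$\limsup_{\eta\to0}\;\eta^{-1-\ell r/2}\,\mathbb E\big[|U_\ell(0)|^r;\,d>J\big]\le Cz^{-J/2}. \tag{D3}$$
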